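\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\h}{\check H}
\newcommand{\lo}{\longrightarrow}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Cell-like resolutions of metrizable spaces\\
preserving cohomological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that each metrizable space $X$ is the image of a metrizable space $Z$
under a proper cell-like map, where $\dim Z\leq\max\{2,\dim_\z X\}$ and
$\dim_G Z\leq\max\{2,\dim_G X\}$ for all abelian groups $G$ at once. More
precisely, a simply connected CW-complex $K$ is an absolute extensor for $Z$
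exactly when $\dim_{H_i(K)}X\leq i$ for all $i\geq2$. This removes from
Levin's resolution theorem both the compactness of $X$ and the finiteness of
$\dim_\z X$. The number $2$ cannot be lowered, for any nonzero group, in any
cell-like resolution with $\dim Z<\dim X$.
\end{abstract}

\section{Introduction}

The letters $X,Y,Z$ denote nonempty metrizable spaces, not necessarily
separable. For an abelian group $G$ we write $\dim_G X\leq n$ if the \v Cech
group $\h^{n+1}(X,A;G)$ vanishes for all closed $A\subset X$. For a CW-complex
$K$ we write $\edim X\leq K$ if all maps from closed subsets of $X$ to $K$
extend over $X$. The choices $K=S^n$ and $K=K(G,n)$ give the conditions
$\dim X\leq n$ and $\dim_G X\leq n$. A map is called cell-like if it is a
closed surjection whose fibers are compacta of trivial shape. If $r:Z\lo X$ is
cell-like, then $\dim_G X\leq\dim_G Z$ by the Vietoris--Begle theorem.

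Edwards and Walsh \cite{w} proved that the compacta with $\dim_\z\leq n$ are
the cell-like images of compacta with $\dim\leq n$. We start from two
generalizations of their theorem. The first one dispenses with compactness.

\begin{theorem}[Rubin and Schapiro \cite{rs}]\label{rs}
A metrizable space with $\dim_\z\leq n$ is a cell-like image of a metrizable
space with $\dim\leq n$.
\end{theorem}

The second one keeps compactness and controls all coefficient groups.

\begin{theorem}[Levin \cite{l1}]\label{levin}
A compactum $X$ with $\dim_\z X\leq n$, where $n\geq2$, is a cell-like image of
a compactum $Z$ such that $\dim Z\leq n$ and $\dim_G Z\leq\max\{2,\dim_G X\}$
for all abelian groups $G$.
\end{theorem}

Later results of the second type also concern compacta. For an arbitrary
compactum and $n\geq 2$, Levin \cite{l2} obtained an $(n+1)$-dimensional
resolution which preserves the inequalities $\dim_G\leq k$, $2\leq k\leq n$,
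with a $UV^{n-1}$-map in place of a cell-like one. Cell-like resolutions of
compacta that retain given absolute extensors were constructed by Toni\'c
\cite{t} and by Rubin and Toni\'c \cite{rt}.

Both hypotheses of Theorem \ref{levin} are essential to its proof. Finiteness
of $\dim_\z X$ allows one to work in skeleta of a fixed dimension. Compactness
allows one to reduce all groups to countably many by the Bockstein theorem,
which is false for metrizable spaces (see \cite[Section 1]{cdmv}). Our main
result needs neither hypothesis.

\begin{theorem}\label{main}
For every metrizable space $X$ there are a metrizable space $Z$ and a cell-like
map $r:Z\lo X$ such that, for every simply connected CW-complex $K$,
\[
 \edim Z\leq K\quad\Longleftrightarrow\quad
 \dim_{H_i(K)}X\leq i\ \text{ for all } i\geq2 .
\]
Moreover, $\dim Z\leq\max\{2,\dim_\z X\}$, and for every abelian group $G$
\[
 \dim_G X\leq\dim_G Z\leq\max\{2,\dim_G X\}.
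\]
\end{theorem}

Since $r$ is proper, $Z$ is compact, separable or completely metrizable
whenever $X$ is. In particular Theorem \ref{main} contains Theorem \ref{levin}.
By Theorem \ref{dydak}(iv) below, every simply connected absolute extensor of
$X$ is one of $Z$.

Using results of Dydak and Walsh \cite{dw} and Daverman \cite{da}, Levin
observed that a $2$-dimensional resolution cannot always preserve the condition
$\dim_\q\leq1$. The following complement to Theorem \ref{main} shows that this
obstruction does not depend on the space, the group or the dimension.

\begin{theorem}\label{sharp}
Let $r:Z\lo X$ be a cell-like map of metrizable spaces, and suppose that
$\edim Z\leq K$ for some connected CW-complex $K$ with $\pi_1(K)\neq1$. Then
$\edim Z\leq M$ implies $\edim X\leq M$ for every connected CW-complex $M$.
In particular, if $\dim Z<\dim X$ for a cell-like map $Z\lo X$, then
$\dim_G Z\geq2$ for all $G\neq0$.
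\end{theorem}

Together the two theorems answer, for all metrizable spaces, the general
problem stated in the introduction of \cite{l1}. A space $X$ with
$\dim_\z X\leq n$ has a cell-like resolution with $\dim Z\leq n$ and
$\dim_G Z\leq\dim_G X$ for all $G$ if and only if either $\dim X\leq n$, or
$\dim_G X\geq2$ for all $G\neq0$.

As in \cite{l1}, we obtain $Z$ from an inverse sequence in which each step
solves one extension problem. There are two main differences. First, skeleta
are replaced by finite complexes with torsion homology, whose connectivity at a
prime $p$ is dictated by $\dim_{\z_p}X$. Second, we do not try to reduce the
torsion-free groups to a countable list. Instead, for each relevant $k$ we use
one ring $R\subset\q$ and arrange that a map from a closed set $A\subset Z$ to
$K(R,k)$ always extends over $r^{-1}(r(A))$. This can be done even when
$\dim_R X=k+1$, and it transfers to $Z$ the inequalities $\dim_G X\leq k$ for
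all torsion-free $G$. The construction has only countably many steps, and we do
not know whether Theorem \ref{main} has an analogue for non-metrizable spaces,
as the Edwards--Walsh theorem does \cite{mr}.

\section{Preliminaries}

A complex is a CW-complex, and simplicial complexes have the weak topology
unless we say otherwise. A map from a metrizable space to a complex sends a
neighborhood of each point into a finite subcomplex. Complexes are absolute
neighborhood extensors for metrizable spaces. So the homotopy extension theorem
applies, and the condition $\edim Y\leq K$ depends only on the homotopy type of
$K$. It passes to retracts and to finite products. Loop spaces and homotopy
fibers are replaced by complexes when necessary. A weak product of pointed
complexes is the union of the finite subproducts.

We write $\z_p$ for the cyclic group of prime order $p$ and $J_p$ for the
$p$-adic integers. For a simply connected complex $M$, the localization at $p$
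and the rationalization are denoted by $M_{(p)}$ and $M_\q$. We use the basic
theory of localization \cite{hmr} freely. In particular, a simply connected
complex with torsion homotopy groups is equivalent to the weak product of its
localizations, and $\Omega M_\q$ is equivalent to a weak product of
Eilenberg--Mac Lane complexes.

Call a graded abelian group $(G_i)_{i\geq1}$ \emph{admissible} for $Y$ if
$\dim_{G_i}Y\leq i$ for all $i$. Call a complex admissible if it is simply
connected and its reduced homology is admissible. The next theorem collects
results of Dydak: \cite[Theorems A, B and F]{dy1} and \cite[Theorem 3.4]{dy2}.
See also \cite{cdmv} for (iv).

\begin{theorem}\label{dydak}
Let $Y$ be metrizable.

{\rm(i)} If $G$ is a direct limit of groups $G_s$, then
$\dim_G Y\leq\sup_s\dim_{G_s}Y$.

{\rm(ii)} $\dim_G Y=\max\{\dim_{\tor G}Y,\dim_{G/\tor G}Y\}$. If $G$ is
torsion, then $\dim_G Y$ is the supremum of $\dim_H Y$ over a family of groups
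$H$ of the form $\z_p$ or $\z_{p^\infty}$, and this family depends only on $G$.

{\rm(iii)} If $G$ is not torsion, then $\dim_\q Y\leq\dim_G Y$. If $G$ is
torsion-free and $pG\neq G$, then $\dim_{J_p}Y\leq\dim_G Y$.

{\rm(iv)} A simply connected complex $K$ with $\edim Y\leq K$ is admissible.
If $K$ is admissible, then so is $\pi_*(K)$.
\end{theorem}

\begin{proposition}\label{alg}
{\rm(i)} If $\alpha:G\lo H$ is a homomorphism, $\dim_G Y\leq i+1$ and
$\dim_H Y\leq i$, then $\dim_{\ker\alpha}Y\leq i+1$ and
$\dim_{\coker\alpha}Y\leq i$.

{\rm(ii)} Let $\cdots\to G'_i\to G_i\to G''_i\to G'_{i-1}\to\cdots$ be exact,
with $G'_*$ admissible. Then $G_*$ is admissible if and only if $G''_*$ is.

{\rm(iii)} $\dim_{G\otimes H}Y\leq\dim_G Y$. In particular
$\dim_H Y\leq\dim_R Y$ for a module $H$ over a ring $R\subset\q$.

{\rm(iv)} If $\dim_G Y<\infty$ and $\dim_{\z_p}Y=\infty$, then $G$ is uniquely
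$p$-divisible.
\end{proposition}

\begin{proof}
A chain complex of abelian groups is quasi-isomorphic to its homology. Taking
hypercohomology with coefficients in the two-term complex $\alpha$, we get an
exact sequence
\[
 \h^{i+1}(Y,A;H)\lo\h^{i+1}(Y,A;\coker\alpha)\oplus\h^{i+2}(Y,A;\ker\alpha)
 \lo\h^{i+2}(Y,A;G).
\]
This gives (i). In (ii), $G''_i$ is an extension formed from
$\coker(G'_i\to G_i)$ and $\ker(G'_{i-1}\to G_{i-1})$, and $G_i$ is one formed
from $\coker(G''_{i+1}\to G'_i)$ and $\ker(G''_i\to G'_{i-1})$, so (i) applies.
For (iii), present $G\otimes H$ as the cokernel of a map between direct sums of
copies of $G$, and use (i) and Theorem \ref{dydak}(i). For (iv), apply (i) to
multiplication by $p$, whose kernel and cokernel are vector spaces over $\z_p$.
\end{proof}

The next two propositions are standard in extension theory; compare \cite{dd}.
We give the arguments because one of them will be reused. For a locally finite
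open cover $\{U_a\}$ of $Y$ put $\sigma(y)=\{a:y\in U_a\}$. This is a simplex
of the nerve.

\begin{proposition}\label{sel}
Assign to the simplexes $\sigma$ of the nerve subcomplexes $K_\sigma$ of a
complex $K$, increasing with $\sigma$, such that $\edim Y\leq K_\sigma$. Then a
map $f$ on a closed set $A\subset Y$ with $f(y)\in K_{\sigma(y)}$ extends to a
map on $Y$ with the same property.
\end{proposition}

\begin{proof}
The sets $Y_\sigma=\{y:\sigma(y)\subset\sigma\}$ are closed and
$Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$. By induction on $\dim\sigma$, extend
$f$ from $(A\cap Y_\sigma)\cup\bigcup_{\tau\subsetneq\sigma}Y_\tau$ to a map
$Y_\sigma\lo K_\sigma$. The result is continuous, since each point has a
neighborhood covered by finitely many $Y_\sigma$.
\end{proof}

A map of complexes is combinatorial if preimages of subcomplexes are
subcomplexes.

\begin{proposition}\label{ext}
{\rm(i)} If $K$ is a directed union of subcomplexes $K_s$ with
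$\edim Y\leq K_s$, then $\edim Y\leq K$.

{\rm(ii)} Let $\omega:E\lo M$ be a combinatorial map onto a simplicial complex,
with $\edim Y\leq\omega^{-1}(\Delta)$ for all simplexes $\Delta$. Then
$\edim Y\leq E$ if and only if $\edim Y\leq M$.

{\rm(iii)} The same equivalence holds for a map $E\lo M$ of connected complexes
whose homotopy fiber $F$ satisfies $\edim Y\leq F$.

{\rm(iv)} If $M$ is simply connected and $\edim Y\leq\Omega M$, then all maps
from closed subsets of $Y$ to $M$ are null-homotopic. Hence $\edim Y\leq M$.

{\rm(v)} Let $K'$ be the mapping cone of a map $C\lo K$ of complexes, where
$\edim Y\leq C$. Then $\edim Y\leq K$ if and only if $\edim Y\leq K'$.
\end{proposition}

\begin{proof}
(i) Given $f:A\lo K$, choose the cover so that each $f(A\cap U_a)$ lies in a
finite subcomplex. Choose the $K_\sigma$ inductively among the $K_s$ and apply
Proposition \ref{sel}.

(ii) For a map $g$ to $M$, apply Proposition \ref{sel} to the preimages of the
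open stars of the vertices. We obtain a map $g'$ to $E$ such that
$\omega g'(y)$ lies in the smallest simplex containing $g(y)$, so that
$\omega g'\simeq g$. Such a lifting may be prescribed on a closed subset. Both
implications follow.

(iii), (iv) Taking CW-approximations over one simplex at a time, we can replace
a fibration with fiber $F$ by a combinatorial map with all
$\omega^{-1}(\Delta)\simeq F$. Now (ii) gives (iii), and the liftings to the
path fibration give (iv).

(v) Let $g$ map a closed subset of $Y$ to $K'$. On the preimage of the upper
half of the cone, replace $g$ by a map to the middle copy of $C$, keeping it
unchanged where its values already lie in that copy. Then push down to $K$.
This deforms $g$ into $K$ relative to $g^{-1}(K)$, and both implications
follow.
\end{proof}

\begin{proposition}\label{frac}
Let $M$ be a simply connected complex. Each of the following conditions implies
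$\edim Y\leq M$.

{\rm(i)} $\pi_i(M)$ is torsion for all $i\leq\max\{2,\dim_\q Y\}$, and
$\edim Y\leq M_{(p)}$ for every prime $p$.

{\rm(ii)} $M$ is admissible, and for each $p$ with $\dim_{\z_p}Y<\infty$ all
but finitely many of the groups $\pi_i(M)$ are uniquely $p$-divisible.
\end{proposition}

\begin{proof}
We first make a remark. If $V$ is a simply connected rational complex with
$\pi_i(V)=0$ for $i\leq\dim_\q Y$, then $\edim Y\leq\Omega V$ and
$\edim Y\leq V$. This follows from the weak product decomposition of
$\Omega V$ and Proposition \ref{ext}(i),(iv).

(i) The remark applies to $M_\q$. The homotopy fiber $F$ of $M\lo M_\q$ is
simply connected and has torsion homotopy groups. The fibration sequence
$\Omega M_\q\to F_{(p)}\to M_{(p)}$ gives $\edim Y\leq F_{(p)}$. As $F$ is the
weak product of the $F_{(p)}$, we get $\edim Y\leq F$. Now use the sequence
$F\to M\to M_\q$.

(ii) The graded groups $\pi_*(M)$ and $\pi_*(M_{(p)})$ are admissible. Hence
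all Postnikov sections of $M$ and $M_{(p)}$ are absolute extensors for $Y$,
and by Proposition \ref{ext}(iii) we may replace either complex by a highly
connected cover. In this way we may assume that $\pi_i(M)$ is torsion for
$i\leq\max\{2,\dim_\q Y\}$; if $\dim_\q Y=\infty$, this already holds by
Theorem \ref{dydak}(iii). By Proposition \ref{alg}(iv) the divisibility
hypothesis holds for every $p$. So a sufficiently highly connected cover of
$M_{(p)}$ is rational, and the remark applies to it. Thus
$\edim Y\leq M_{(p)}$, and (i) finishes the proof.
\end{proof}

From now until the end of Section 3 we fix $X$, and admissibility refers to $X$
unless another space is named. Put
\[
 d_p=\dim_{\z_p}X+3\in\{3,4,\dots,\infty\}.
\]
Call a simply connected space $F$ \emph{small} if all $\pi_i(F)$ are torsion
and $\pi_i(F)$ has no $p$-torsion for $i<d_p$. It is equivalent to impose these
conditions on the reduced homology. A torsion group is the union of its finite
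subgroups, so Theorem \ref{dydak}(i) shows that small complexes and their loop
spaces are admissible.

\begin{proposition}\label{small}
{\rm(i)} A map from a finite simplicial complex $P$ to a small space $F$
extends over a small finite simplicial complex containing $P$ as a full
subcomplex.

{\rm(ii)} If $\edim Y\leq T$ for all small finite complexes $T$, then
$\edim Y\leq F$ for all small complexes $F$.
\end{proposition}

\begin{proof}
(i) Because of the simplicial mapping cylinder, it is enough to factor the map
up to homotopy through a small finite complex. The map can be deformed into a
finite product of localizations of $F$, and finite products of small complexes
are small. So we may assume that $F$ is $(d-1)$-connected with $p$-torsion
homotopy groups, where $d=d_p<\infty$. After coning off the $(d-1)$-skeleton we
may assume that $P$ is $(d-1)$-connected. Put $m=\max\{d,\dim P\}$.

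Suppose that $j\geq d$ and $\widetilde H_i(P;\z[1/p])=0$ for $i<j$. By the
Hurewicz theorem the module $H_j(P;\z[1/p])$ is generated by finitely many
elements of $\pi_j(P)$. After multiplication by a power of $p$ they vanish in
$F$. Attach $(j+1)$-cells along them and extend the map. Doing this for
$j=d,\dots,m-1$ leaves a complex of dimension at most $m$ whose reduced
$\z[1/p]$-homology is free and concentrated in degree $m$. For $j=m$ use a
basis as the set of generators. The resulting finite complex is
$(d-1)$-connected and $\z[1/p]$-acyclic, hence small.

(ii) Take $F$ simplicial. Using (i), construct
$F=F_0\subset F_1\subset\cdots$ and compatible retractions $F_j\lo F$ such
that each finite subcomplex of $F_j$ lies in a small finite subcomplex of
$F_{j+1}$. Then $F$ is a retract of a directed union of small finite complexes.
Apply Proposition \ref{ext}(i).
\end{proof}

We also need a case of Bousfield's nullification \cite{b}. Consider the finite
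simplicial complexes, one from each isomorphism class, that are homotopy
equivalent to Moore spaces $S^j\cup_p e^{j+1}$ with $p$ prime and $j\geq d_p$.
Given a simplicial complex $E$, attach to it the simplicial mapping cones of
all simplicial maps from these complexes to $E$. Repeat this countably many
times and call the union $\widehat E$. A subcomplex $M\subset E$ determines a
subcomplex $\widehat M\subset\widehat E$, and
\[
 \widehat M\cap E=M,\qquad
 \widehat{M_1\cap M_2}=\widehat M_1\cap\widehat M_2,\qquad
 \widehat\emptyset=\emptyset .
\]

\begin{proposition}\label{null}
Let $M$ be simply connected.

{\rm(i)} $H_*(\widehat M,M)$ is torsion and admissible, and the homotopy fiber
of $M\lo\widehat M$ is small.

{\rm(ii)} $\pi_i(\widehat M)$ is uniquely $p$-divisible for $i>d_p$.

{\rm(iii)} If $M$ is admissible, then so is $\widehat M$, and
$\edim X\leq\widehat M$.
\end{proposition}

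\begin{proof}
Each cone contributes a single relative homology group $\z_p$, in a degree
greater than $d_p$. Thus $M\lo\widehat M$ is a map of simply connected
complexes which is a rational equivalence and is $d_p$-connected after
localization at $p$. This gives (i). All maps
$S^j\cup_p e^{j+1}\lo\widehat M$ with $j\geq d_p$ are null-homotopic, and the
Puppe sequence gives (ii). Part (iii) follows from Propositions \ref{alg}(ii)
and \ref{frac}(ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

For each integer $k\geq\max\{2,\dim_\q X\}$ put
\[
 \mathcal P_k=\{p:\dim_{J_p}X\leq k\},\qquad
 R_k=\z[1/p:p\notin\mathcal P_k].
\]
The ring $R_k$ is the kernel of
$\q\lo\bigoplus_{p\in\mathcal P_k}\z_{p^\infty}$, and
$\z_{p^\infty}=J_p\otimes\z_{p^\infty}$. So Theorem \ref{dydak}(i) and
Proposition \ref{alg} give
\begin{equation}\label{plusone}
 \dim_G X\leq k+1\quad\text{for every $R_k$-module } G.
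\end{equation}
We use two countable families of simply connected complexes.

The family $\mathcal K_1$ consists of the loop spaces $\Omega T$ of the small
finite complexes $T$, and of the complexes $K(H,k)$, where $H$ is $\z_p$ or
$\z_{p^\infty}$ and $k\geq\max\{2,\dim_H X\}$. All of them are admissible.

The family $\mathcal K_2$ consists of the complexes $K(R_k,k)$. We do not claim
that they are admissible.

Each of these homotopy types is countable, and we represent it by a countable
locally finite simplicial complex.

Fix a metric on $X$. By a \emph{model} of $X$ we mean a simplicial complex $L$
together with a locally finite open cover $\{U_a\}$ of $X$ and small finite
subcomplexes $L_\sigma$, indexed by the simplexes of the nerve of
$\{\overline U_a\}$, such that
\[
 L=\bigcup L_\sigma,\qquad L_\sigma\cap L_\tau=L_{\sigma\cap\tau}
 \qquad(L_\emptyset=\emptyset).
\]
The mesh of the model is the mesh of the cover. For $x\in X$ put
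$L[x]=L_\sigma$ with $\sigma=\{a:x\in\overline U_a\}$. Then
$L[x']\subset L[x]$ for all $x'$ near $x$. If $L[x]$ meets $L[x']$, then the
distance from $x$ to $x'$ is at most the mesh.

The following proposition is the inductive step.

\begin{proposition}\label{step}
Let $L$ be a model of $X$, let $\varepsilon>0$, and let $f:A\lo K$ be a map
from a closed set $A\subset L$ to $K\in\mathcal K_1\cup\mathcal K_2$. There are
a model $L'$ of mesh at most $\varepsilon$, a map $g:L'\lo L$ and a subcomplex
$D\subset L'$ such that:

{\rm(a)} $g(L'[x])\subset L[x]$ for every $x$;

{\rm(b)} the restriction of $f\circ g$ to $D\cap g^{-1}(A)$ extends over $D$;

{\rm(c)} for every $x$, either $L'[x]\subset D$ or $g$ is constant on $L'[x]$;

{\rm(d)} $D=L'$ if $K\in\mathcal K_1$.
\end{proposition}

\begin{proof}
By simplicial approximation, after a sufficiently fine subdivision of $L$ the
map $f$ is homotopic to the restriction of a simplicial map defined on a full
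subcomplex containing $A$. The complex $K$ is a separable complete ANR, so the
homotopy extension theorem holds for maps from paracompact spaces to $K$. We
may therefore assume that $A$ is a full subcomplex and $f$ is simplicial.

We use a simplicial variant of the standard resolution of \cite{l1}. Let $E$
have as vertices the pairs $(w,v)$ of vertices of $L$ and $K$, subject to
$v=f(w)$ when $w\in A$. A finite set of pairs is a simplex if both of its
projections are simplexes. Let $\omega:E\lo L$ and $\phi:E\lo K$ be the
projections. Then $\phi=f\circ\omega$ on $\omega^{-1}(A)$.

If a simplex $\Delta$ lies in $A$, then $\omega^{-1}(\Delta)$ is a simplex.
Otherwise $\Delta$ has a vertex $w\notin A$. The map
$\phi:\omega^{-1}(\Delta)\lo K$ is then a homotopy equivalence, since the
preimage of each simplex is a simplex. The complex $K_w=\omega^{-1}(w)$ is a
copy of $K$, and its inclusion in $\omega^{-1}(\Delta)$ is a homotopy
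equivalence.

Put $E_\sigma=\omega^{-1}(L_\sigma)$. It is simply connected, because
$L_\sigma$ and all $\omega^{-1}(\Delta)$ are. For a finite subcomplex
$P\subset L$ let $H^\omega_i(P)=H_{i+1}(P,\omega^{-1}(P))$, the relative
homology of the map $\omega^{-1}(P)\lo P$. These groups have Mayer--Vietoris
sequences, $H^\omega_*(\Delta)$ is $0$ or $\widetilde H_*(K)$, and there is an
exact sequence
\begin{equation}\label{les}
 \cdots\lo H^\omega_i(L_\sigma)\lo\widetilde H_i(E_\sigma)\lo
 \widetilde H_i(L_\sigma)\lo H^\omega_{i-1}(L_\sigma)\lo\cdots .
\end{equation}
We now define a simplicial complex $E^+\supset\widehat E$ and subcomplexes
$E^+_\sigma$ such that $\edim X\leq E^+_\sigma$.

\medskip
{\bf Case 1}\quad $K\in\mathcal K_1$. Put $E^+=\widehat E$ and
$E^+_\sigma=\widehat E_\sigma$. Induction on the number of simplexes, with
Proposition \ref{alg}(ii), shows that every $H^\omega_*(P)$ is admissible. By
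(\ref{les}), $E_\sigma$ is admissible, and Proposition \ref{null}(iii) applies.

\medskip
{\bf Case 2}\quad $K=K(R,k)$ with $R=R_k$. Obtain $E^+$ from $\widehat E$ by
attaching a cone $C_w$ over $K_w$ for every vertex $w\notin A$. Let
$E^+_\sigma$ consist of $\widehat E_\sigma$ and the $C_w$ with
$w\in L_\sigma\sm A$.

Fix $\sigma$, and let $w$ run over the finitely many vertices in
$L_\sigma\sm A$. The same induction shows that the groups
$H^\omega_i(L_\sigma)$ are $R$-modules, that they vanish for $i<k$, and that
$\bigoplus_w H_k(K_w)\lo H^\omega_k(L_\sigma)$ is onto.

Let $R\lo\Lambda$ be a homomorphism of $R$-modules, realized by an inclusion of
$K$ in a complex $K'=K(\Lambda,k)$. Glue a copy $K'_w$ of $K'$ along each
$K_w$, and put
\[
 M=E_\sigma\cup\bigcup_w K'_w,\qquad M'=\widehat E_\sigma\cup\bigcup_w K'_w .
\]
Both complexes are simply connected, and
$H_*(M',M)=H_*(\widehat E_\sigma,E_\sigma)$. Extend $\omega$ to
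$M\lo L_\sigma$ by sending $K'_w$ to $w$, and put $G_i=H_{i+1}(L_\sigma,M)$.
The Mayer--Vietoris sequence
\[
 \bigoplus_w\widetilde H_i(K)\lo
 H^\omega_i(L_\sigma)\oplus\bigoplus_w\widetilde H_i(K')\lo G_i\lo
 \bigoplus_w\widetilde H_{i-1}(K)\lo\cdots
\]
shows that the $G_i$ are $R$-modules, that $G_i=0$ for $i<k$, and that $G_k$ is
a quotient of $\bigoplus_w\Lambda$.

First take $\Lambda=0$, with $K'$ the cone over $K$. Then $M'=E^+_\sigma$ and
$G_i=0$ for $i\leq k$. Since $\widetilde H_*(L_\sigma)$ and $H_*(M',M)$ are
torsion, $\pi_i(E^+_\sigma)$ is torsion for $i\leq k$.

Next fix a prime $p$. Take the inclusion of $R$ in $\Lambda=J_p$ if
$p\in\mathcal P_k$, and in $\Lambda=\q$ otherwise. In both cases $K'$ is
$p$-local, $\edim X\leq K'$, and $K\lo K'$ is a mod $p$ homology equivalence.
By (\ref{plusone}) and Proposition \ref{alg}(i) we have $\dim_{G_k}X\leq k$.
Together with (\ref{plusone}) in the higher degrees, this shows that $G_*$ is
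admissible. Hence $M$, $M'$ and $M'_{(p)}$ are admissible.

The inclusion $\widehat E_\sigma\subset M'$ is a mod $p$ homology equivalence
of simply connected complexes. It therefore induces isomorphisms of mod $p$
homotopy groups \cite{n}. If $d_p<\infty$, it follows from Proposition
\ref{null}(ii) that $\pi_i(M')$ is uniquely $p$-divisible for large $i$. The
groups $\pi_i(M'_{(p)})$ are uniquely divisible by all other primes. So
$\edim X\leq M'_{(p)}$ by Proposition \ref{frac}(ii).

Coning off the $K'_w$ in $M'$ gives a complex homotopy equivalent to
$E^+_\sigma$. Thus $(E^+_\sigma)_{(p)}$ is obtained from $M'_{(p)}$ by
attaching finitely many cones over $K'$, and $\edim X\leq(E^+_\sigma)_{(p)}$ by
Proposition \ref{ext}(v). This holds for each $p$, so Proposition
\ref{frac}(i) gives $\edim X\leq E^+_\sigma$.

\medskip
We treat the two cases together from here on; in Case 1 there are no cones
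$C_w$. Note that $E^+_\sigma\cap E^+_\tau=E^+_{\sigma\cap\tau}$. Proposition
\ref{sel} provides a map $s:X\lo E^+$ with $s(x)\in E^+_{\sigma(x)}$. Choose a
locally finite open cover $\{V_b\}$ of $X$ of mesh at most $\varepsilon$ such
that $s(\overline V_b)$ lies in the open star of a vertex $t(b)$. Let $N$ be
the nerve of $\{\overline V_b\}$. Then $t$ defines a simplicial map
$t:N\lo E^+$, which sends $\tau(x)=\{b:x\in\overline V_b\}$ into the smallest
simplex containing $s(x)$. For a simplex $\tau$ of $N$ let $\sigma_\tau$ be the
smallest $\sigma$ with $t(\tau)\subset E^+_\sigma$. It increases with $\tau$,
and $\sigma_{\tau(x)}\subset\sigma(x)$.

Write $N=N_0\cup N_1$, where $N_0=t^{-1}(\widehat E)$ and
$N_1=t^{-1}(\bigcup C_w)$. Then $t(N_0\cap N_1)\subset E$. For
$\tau\subset N_0$ let $\Phi_\tau$ be the space of pairs $(y,\gamma)$, where
$y\in\tau$ and $\gamma$ is a path in $\widehat E_{\sigma_\tau}$ from $t(y)$ to
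a point of $E_{\sigma_\tau}$. These spaces increase with $\tau$, and they are
small by Proposition \ref{null}(i).

We construct the complexes $L'_\tau$, together with compatible maps
$L'_\tau\lo\Phi_\tau$ for $\tau\subset N_0$. If $\tau\subset N_1$, put
$L'_\tau=\tau$; if also $\tau\subset N_0$, map it to $\Phi_\tau$ by means of
constant paths. For the remaining $\tau$ proceed by induction on dimension.
Proposition \ref{small}(i) extends the map
$\bigcup_{\tau'\subsetneq\tau}L'_{\tau'}\lo\Phi_\tau$ over a small finite
complex, which we take as $L'_\tau$. The added vertices are chosen distinct for
distinct $\tau$. Then $L'=\bigcup L'_\tau$ is a model of $X$.

Put $D=\bigcup_{\tau\subset N_0}L'_\tau$, and let $e:D\lo E$ be given by the
end points of the paths. Define $g=\omega\circ e$ on $D$ and $g=w$ on
$t^{-1}(C_w)$. The two definitions agree on $D\cap N_1=N_0\cap N_1$. We have
$g(L'_\tau)\subset L_{\sigma_\tau}$, which gives (a). The map $\phi\circ e$ is
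the extension required in (b). Each simplex of $N$ lies in $N_0$ or in one
$t^{-1}(C_w)$, which gives (c) and (d).
\end{proof}

{\bf The inverse sequence.}
We will construct models $L_0,L_1,\dots$ and maps $g_{i+1}:L_{i+1}\lo L_i$ by
Proposition \ref{step}. Here $L_0$ is a point and $L_i$ has mesh at most $1/i$
for $i\geq1$. Let $|L_i|$ denote $L_i$ with the metric topology. Put
\[
 Z=\{(x,y_0,y_1,\dots):y_i\in L_i[x],\ g_{i+1}(y_{i+1})=y_i\}
 \subset X\times\prod_i|L_i|,
\]
and let $r:Z\lo X$ be the projection. We first record what holds for any such
sequence.

Over a small neighborhood $U$ of $x_0$, the set $\{(x,y):y\in L_i[x]\}$ is a
closed subset of $U\times L_i[x_0]$. Hence its projection to $X$ is proper, and
its projection to $L_i$ is continuous in the weak topology. The metrizable
space $Z$ is the inverse limit of these sets. So $r$ is proper, and
\[
 r^{-1}(x)=\varprojlim L_i[x]
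\]
is a nonempty continuum. If $y\in L_i[x]$ and $y'\in L_i[x']$ lie in the open
star of one vertex, then that vertex belongs to $L_i[x]\cap L_i[x']$, and $x$
and $x'$ are at distance at most $1/i$. It follows that $Z\lo\prod|L_i|$ is an
embedding.

Functions and subsets defined on some $L_i$ will be pulled back to the later
$L_j$ and to $Z$ without change of notation.

As soon as $L_i$ is built, choose a family of functions
$\lambda:\prod_{j\leq i}|L_j|\lo[0,1]$ with two properties. It is a countable
union of subfamilies, called \emph{layers}, in each of which the supports form
a discrete family. For every point and every neighborhood of it, some $\lambda$
is supported in the neighborhood and equals $1$ near the point. Such a family
comes from a $\sigma$-discrete base. We regard these functions as functions on
$L_i$ through the bonding maps. Taken over all $i$, they have the same two
properties on $Z$. Number the layers of all stages by the positive integers,
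using a bijection fixed in advance, and let $u_n$ be the sum of the functions
in the $n$-th layer.

\medskip
{\bf A countable list of extension problems.}
For separable spaces, the reduction to countably many extension problems is
familiar from Olszewski's completion theorem \cite{o}. We need a version that
works in any weight and allows partially defined solutions.

Let $K\in\mathcal K_1\cup\mathcal K_2$. A \emph{code} for $K$ is a function $c$
on a nonempty finite set $\{n_0<\dots<n_m\}$ of positive integers, whose values
are vertices of $K$ or the symbol $*$, such that the values other than $*$ lie
in one simplex. A subcode is a restriction to a nonempty subset. Let $\Delta_c$
be the simplex with vertices $n_0,\dots,n_m$, and let $\mu_c$ be the map to
$\Delta_c$ with barycentric coordinates
\[
 u_{n_j}\prod_{l<j}(1-u_{n_l})\quad(j<m),\qquad\quad
 \prod_{l<m}(1-u_{n_l})\quad(j=m).
\]
At a given point, let $j_0$ be the first index with $u_{n_{j_0}}=1$, or $m$ if
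there is none. The nonzero coordinates are those with $j=j_0$ and those with
$j<j_0$ and $u_{n_j}>0$. Consequently, for a subcode $d$ of $c$,
\begin{equation}\label{face}
 \mu_d=\mu_c\quad\text{on }\mu_c^{-1}(\Delta_d).
\end{equation}

For each code $c$ we will define, on some $L_i$, a closed set $D_c$ and a map
$f_c:D_c\lo K$ such that for every subcode $d$
\begin{equation}\label{compat}
 D_c\subset D_d\qquad\text{and}\qquad
 f_c=f_d\ \text{ on }D_c\cap\mu_c^{-1}(\Delta_d).
\end{equation}
If $c$ does not take the value $*$, it defines a simplicial map
$c:\Delta_c\lo K$. We then let $D_c$ be the whole space and put
$f_c=c\circ\mu_c$. Condition (\ref{compat}) follows from (\ref{face}).

Enumerate the remaining codes, for all $K$ together. Call such a code ready at
stage $i$ if its functions $u_n$, and the maps $f_d$ for all its proper
subcodes, are defined on $L_i$. At stage $i$ we treat the first code which is
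ready and has not been treated. If there is none, we apply Proposition
\ref{step} with $A$ empty. By induction on the size of the domain, every code
is eventually treated.

To treat $c$, let $D'\subset L_i$ be the intersection of the $D_d$ over the
proper subcodes $d$; if there are none, $D'=L_i$. On
$A=D'\cap\mu_c^{-1}(\partial\Delta_c)$ define $f$ to be $f_d$ over the face
$\Delta_d$. This is consistent: over $\Delta_d\cap\Delta_{d'}=\Delta_{d''}$,
both $f_d$ and $f_{d'}$ equal $f_{d''}$ by (\ref{face}) and (\ref{compat}).
Proposition \ref{step} gives $L_{i+1}$, $g_{i+1}$ and $D$. Put
$D_c=D\cap g_{i+1}^{-1}(D')$, and let $f_c$ be the restriction of the extension
in (b). Then (\ref{compat}) holds. This completes the construction of $Z$.

If $K\in\mathcal K_1$, then every $D_c$ is the whole space, by (d). For
$K\in\mathcal K_2$ we have the following substitute.
\begin{equation}\label{domain}
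 \text{If no $u_n$ with $c(n)=*$ is constant on $r^{-1}(x)$, then
 $r^{-1}(x)\subset D_c$.}
\end{equation}
This is clear if $c$ omits $*$. Otherwise let $c$ be treated at stage $i$. The
image of $r^{-1}(x)$ in $L_i$ is not a point, so $L_{i+1}[x]\subset D$ by (c).
Also $r^{-1}(x)\subset D'$ by induction on the size of the code.

\medskip
{\bf Extending maps on $Z$.}
Let $f:A\lo K$ be a map on a closed set $A\subset Z$. We claim that $f$ extends
over $W$, where
\begin{equation}\label{claim}
 W=Z\ \text{ if }K\in\mathcal K_1,\qquad\quad
 W=r^{-1}(r(A))\ \text{ if }K\in\mathcal K_2 .
\end{equation}

For a vertex $v$ of $K$ let $A_v$ be the preimage under $f$ of its open star.
Let $O_v$ be the open set of points of $Z$ strictly closer to $A_v$ than to
$A\sm A_v$. Then $O_v\cap A=A_v$. If finitely many $O_v$ have a common point,
then so do the corresponding $A_v$, and these vertices span a simplex. Put
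$O_*=Z\sm A$. Call one of our functions $\lambda$ \emph{good} if its support in
$Z$ lies in some $O_v$, with $v$ a vertex or $*$, and choose one such $v$ as
its label.

For $z\in Z$ let $n(z)$ be the first layer that contains a good function equal
to $1$ at $z$. Define a code $c(z)$ as follows. Its domain is the set of those
$n\leq n(z)$ for which the $n$-th layer contains a good function positive at
$z$. Its value at $n$ is the label of that function.

We have $z\in D_{c(z)}$ for all $z\in W$. Only $K\in\mathcal K_2$ needs an
argument. Suppose that $c(z)(n)=*$, and let $\lambda$ be the corresponding
function. If $u_n$ were constant on the fiber through $z$, it would be positive
there. The fiber, being connected, would then lie in $\{\lambda>0\}\subset O_*$.
But it meets $A$. Hence (\ref{domain}) applies.

So we may define $\bar f(z)=f_{c(z)}(z)$ for $z\in W$. Let us check continuity
near $z_0\in W$. Choose a good function equal to $1$ on a neighborhood $O$ of
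$z_0$, and let $n'$ be its layer. Shrink $O$ so that, among the supports in the
layers $n\leq n'$, it meets only those containing $z_0$. The labels of the good
functions in these layers whose supports contain $z_0$ form a code $c$. For
$z\in O$, the code $c(z)$ is the subcode of $c$ corresponding to the smallest
face containing $\mu_c(z)$.

For a subcode $d$ of $c$, let $W_d$ be the closure in $W\cap O$ of the set of
points of $W\cap O$ with $c(z)=d$. Then
$W_d\subset D_d\cap\mu_c^{-1}(\Delta_d)$. If $z\in W_d$, then $c(z)$ is a
subcode of $d$, and $\mu_d(z)\in\Delta_{c(z)}$ by (\ref{face}). Thus
$\bar f=f_d$ on $W_d$ by (\ref{compat}). The $W_d$ form a finite closed cover
of $W\cap O$, so $\bar f$ is continuous.

For $z\in A$ the code $c(z)$ omits $*$, and its values are vertices of the
smallest simplex containing $f(z)$. Therefore $\bar f|_A\simeq f$, and the
homotopy extension theorem proves the claim.

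\medskip
{\bf The map $r$ is cell-like.}
By (\ref{claim}), $\edim Z\leq\Omega T$ for every small finite complex $T$.
Proposition \ref{ext}(iv) shows that every projection $r^{-1}(x)\lo L_i[x]$ is
null-homotopic. Hence $r^{-1}(x)=\varprojlim L_i[x]$ has trivial shape. In
particular $\dim_G X\leq\dim_G Z$ for all $G$.

\medskip
{\bf Cohomological dimensions.}
Let $k\geq2$ and $\dim_G X\leq k$. We show that $\dim_G Z\leq k$. By Theorem
\ref{dydak}(ii) it suffices to consider $\z_p$, $\z_{p^\infty}$ and nonzero
torsion-free groups. The first two are covered by $\mathcal K_1$. Let $G\neq0$
be torsion-free. By Theorem \ref{dydak}(iii), $\dim_\q X\leq k$ and $G$ is a
module over $R=R_k$.

Say that a complex $K$ has property (S) if every map from a closed set
$A\subset Z$ to $K$ extends over $r^{-1}(r(A))$. This property is homotopy
invariant and passes to finite products. By (\ref{claim}), $K(R,k)$ has it.
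Every finitely generated $R$-submodule $G'\subset G$ is free, so $K(G',k)$ has
it too. With the standard functorial construction, $K(G,k)$ is the directed
union of these subcomplexes.

Let $f:A\lo K(G,k)$ be given and put $B=r(A)$, a closed subset of $X$. Since
$r$ is proper, $B$ has a locally finite open cover $\{U_a\}$ such that each
$f(A\cap r^{-1}(U_a))$ lies in some $K(G_a,k)$ with $G_a$ a finitely generated
submodule. Put $G_\sigma=\sum_{a\in\sigma}G_a$ and
$B_\sigma=\{x\in B:\sigma(x)\subset\sigma\}$. The closed set
\[
 \bigl(A\cap r^{-1}(B_\sigma)\bigr)\cup
 \bigcup_{\tau\subsetneq\sigma}r^{-1}(B_\tau)
\]
is mapped by $r$ onto $B_\sigma$. So (S) allows us to extend $f$ inductively to
maps $r^{-1}(B_\sigma)\lo K(G_\sigma,k)$, as in Proposition \ref{sel}. This
extends $f$ over $r^{-1}(B)$. By the Vietoris--Begle theorem the extension is
homotopic to $f'\circ r$ for some $f':B\lo K(G,k)$. As $\dim_G X\leq k$, the
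map $f'$ extends over $X$. Hence $f$ extends over $Z$, and $\dim_G Z\leq k$.

\medskip
{\bf Arbitrary simply connected complexes.}
Let $K$ be admissible for $X$; we may take it simplicial. By Proposition
\ref{null}, $\widehat K$ is admissible for $X$. By what we have just proved it
is admissible for $Z$. If $\dim_{\z_p}Z<\infty$, then $d_p<\infty$. So
Propositions \ref{null}(ii) and \ref{frac}(ii) give $\edim Z\leq\widehat K$.

The homotopy fiber $F$ of $K\lo\widehat K$ is small. We have $\edim Z\leq T$
for all small finite $T$ by Proposition \ref{ext}(iv), and therefore
$\edim Z\leq F$ by Proposition \ref{small}(ii). Proposition \ref{ext}(iii) now
yields $\edim Z\leq K$.

Conversely, if $K$ is simply connected and $\edim Z\leq K$, then
$\dim_{H_i(K)}X\leq\dim_{H_i(K)}Z\leq i$ for $i\geq2$ by Theorem
\ref{dydak}(iv). Finally, the case of spheres gives
$\dim Z\leq\max\{2,\dim_\z X\}$. \qed

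\section{Proof of Theorem \ref{sharp}}

Groups in this section need not be abelian. The use of asphericity to show that
a cell-like map does not raise dimension goes back to Daverman \cite{da} and to
Dydak and Yokoi \cite{dyy}. We combine it with Maunder's form \cite{m} of the
Kan--Thurston construction.

First we prove the theorem for $M=K(\Gamma,1)$. Homotopy classes of maps to $M$
correspond to isomorphism classes of principal $\Gamma$-bundles. A bundle over
$Z$ is trivial over each fiber of $r$, and hence over the preimages of the
members of an open cover of $X$. Locally constant functions on such preimages
descend to $X$, because $r$ is closed and has connected fibers. So $r$ induces
a bijection $[X,M]\lo[Z,M]$. The same is true over every closed subset of $X$.
Therefore $\edim Z\leq M$ implies $\edim X\leq M$.

Next we show that every group $\Gamma$ embeds in a group $\Gamma'$ with
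$\edim Z\leq K(\Gamma',1)$. Embed $\Gamma\times\pi_1(K)$ in an algebraically
closed group $\Gamma'$. Such a group is simple \cite{ne} and acyclic
\cite{bdh}. As $\pi_1(K)\neq1$, the mapping cone of the resulting map
$K\lo K(\Gamma',1)$ is simply connected. Its projection to the suspension
$\Sigma K$ is a homology equivalence, and hence a homotopy equivalence.
Proposition \ref{ext}(v), applied to the map from $K$ to a point, gives
$\edim Z\leq\Sigma K$. A second application gives $\edim Z\leq K(\Gamma',1)$.

Now let $M$ be a connected simplicial complex. We build a combinatorial map
$\omega:E\lo M$ by induction over the skeleta, with the following property.
For finite subcomplexes $P'\subset P$, the components of $\omega^{-1}(P)$ are
aspherical, and the inclusion $\omega^{-1}(P')\subset\omega^{-1}(P)$ is
injective on fundamental groups at all base points.

Over the $1$-skeleton let $\omega$ be the identity. If $\dim\Delta\geq2$, then
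$\omega^{-1}(\partial\Delta)$ is a complex $K(\Gamma,1)$. Let
$\omega^{-1}(\Delta)$ be the mapping cylinder of a cellular map
$K(\Gamma,1)\lo K(\Gamma',1)$ inducing an embedding as above. Map it to
$\Delta$ radially, with $K(\Gamma',1)$ going to the barycenter. The required
property follows by induction on the number of simplexes of $P$. Indeed, for
$P'\neq P$ write $P=P_1\cup\Delta$, where $P'\subset P_1$ and
$P_1\cap\Delta=\partial\Delta$. The inclusions of $\omega^{-1}(\partial\Delta)$
in $\omega^{-1}(P_1)$ and in $\omega^{-1}(\Delta)$ are injective on fundamental
groups. By Whitehead's theorem on amalgams, the union has aspherical
components and the fundamental groups of the pieces inject.

Thus $E$ and all $\omega^{-1}(\Delta)$ are connected and aspherical. By
construction $\edim Z\leq\omega^{-1}(\Delta)$, and by the aspherical case
$\edim X\leq\omega^{-1}(\Delta)$. Proposition \ref{ext}(ii) and the aspherical
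case give
\[
 \edim Z\leq M\ \Longrightarrow\ \edim Z\leq E\ \Longrightarrow\
 \edim X\leq E\ \Longrightarrow\ \edim X\leq M .
\]
For the last assertion of the theorem take $K=K(G,1)$ and $M=S^n$ with
$n=\dim Z$. We may assume $n\geq1$, since a cell-like map of a $0$-dimensional
space is a homeomorphism. \qed

\begin{thebibliography}{99}

\bibitem{bdh} G. Baumslag, E. Dyer, A. Heller, \emph{The topology of discrete
groups.} J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{b} A. K. Bousfield, \emph{Localization and periodicity in unstable
homotopy theory.} J. Amer. Math. Soc. 7 (1994), 831--873.

\bibitem{cdmv} M. Cencelj, J. Dydak, A. Mitra, A. Vavpeti\v c,
\emph{Hurewicz--Serre theorem in extension theory.} arXiv:math/0603748.

\bibitem{da} R. J. Daverman, \emph{Hereditarily aspherical compacta and
cell-like maps.} Topology Appl. 41 (1991), 247--254.

\bibitem{dd} A. Dranishnikov, J. Dydak, \emph{Extension theory of separable
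metrizable spaces with applications to dimension theory.} Trans. Amer. Math.
Soc. 353 (2001), 133--156.

\bibitem{dy1} J. Dydak, \emph{Cohomological dimension and metrizable spaces.}
Trans. Amer. Math. Soc. 337 (1993), 219--234.

\bibitem{dy2} J. Dydak, \emph{Cohomological dimension and metrizable spaces.
II.} Trans. Amer. Math. Soc. 348 (1996), 1647--1661.

\bibitem{dw} J. Dydak, J. J. Walsh, \emph{Infinite-dimensional compacta having
cohomological dimension two: an application of the Sullivan conjecture.}
Topology 32 (1993), 93--104.

\bibitem{dyy} J. Dydak, K. Yokoi, \emph{Hereditarily aspherical compacta.}
Proc. Amer. Math. Soc. 124 (1996), 1933--1940.

\bibitem{hmr} P. Hilton, G. Mislin, J. Roitberg, \emph{Localization of
nilpotent groups and spaces.} North-Holland, Amsterdam, 1975.

\bibitem{l1} M. Levin, \emph{Cell-like resolutions preserving cohomological
dimensions.} Algebr. Geom. Topol. 3 (2003), 1277--1289.

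\bibitem{l2} M. Levin, \emph{Universal acyclic resolutions for arbitrary
coefficient groups.} Fund. Math. 178 (2003), 159--169.

\bibitem{mr} S. Marde\v si\'c, L. R. Rubin, \emph{Cell-like mappings and
nonmetrizable compacta of finite cohomological dimension.} Trans. Amer. Math.
Soc. 313 (1989), 53--79.

\bibitem{m} C. R. F. Maunder, \emph{A short proof of a theorem of Kan and
Thurston.} Bull. London Math. Soc. 13 (1981), 325--327.

\bibitem{n} J. Neisendorfer, \emph{Primary homotopy theory.} Mem. Amer. Math.
Soc. no. 232 (1980).

\bibitem{ne} B. H. Neumann, \emph{A note on algebraically closed groups.}
J. London Math. Soc. 27 (1952), 247--249.

\bibitem{o} W. Olszewski, \emph{Completion theorem for cohomological
dimensions.} Proc. Amer. Math. Soc. 123 (1995), 2261--2264.

\bibitem{rs} L. R. Rubin, P. J. Schapiro, \emph{Cell-like maps onto non-compact
spaces of finite cohomological dimension.} Topology Appl. 27 (1987), 221--244.

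\bibitem{rt} L. R. Rubin, V. Toni\'c, \emph{Simplicial inverse sequences in
extension theory.} arXiv:1703.04339.

\bibitem{t} V. Toni\'c, \emph{Bockstein basis and resolution theorems in
extension theory.} Topology Appl. 157 (2010), 674--691.

\bibitem{w} J. J. Walsh, \emph{Dimension, cohomological dimension, and
cell-like mappings.} Shape theory and geometric topology (Dubrovnik, 1981),
Lecture Notes in Math. 870, Springer, 1981, 105--118.

\end{thebibliography}

\end{document}
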